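\documentclass{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\rk}{\operatorname{rank}}

\begin{document}

\title{Classification and moduli of smooth double covers of K3 surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{K3 surfaces, Double covers, Moduli of surfaces of general type.}

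\begin{abstract}
We classify the surfaces of general type which are smooth double covers of a K3 surface, with no assumption on the branch locus or on the Picard number. This extends and corrects a theorem of Garbagnati. We then study the position of these families in the moduli space of surfaces of general type. If the minimal model $S$ is general in its family and $K_S$ is numerically indivisible, we prove that $h^1(\Theta_S)=\max\{4\chi+4,\,10\chi-2K_S^2\}$, with exactly eight exceptional families. Outside the exceptions, such a family is dense in an irreducible component of the moduli space if and only if $K_S^2\geq 3\chi-2$.
\end{abstract}

\maketitle

\section{Introduction}
The best known surfaces of general type which are double covers of K3 surfaces are the Todorov surfaces. They have $p_g=1$, and Morrison showed in \cite{Mo} that they form 11 irreducible families. In \cite{Ga}, Garbagnati considered arbitrary smooth double covers $f:X\to Y$ of a K3 surface. She proved that, when $X$ is of general type, the branch locus consists of a curve $C$ of genus $g\geq2$ and of $n-1\leq16$ rational curves, where $g=n+4h$ and $h\geq-3$. She studied the converse problem for $h=-1$ and $\rho(Y)=n$, giving a list of N\'eron--Severi groups \cite[Theorem 5.8]{Ga}. For the other values of $h$ she discussed $n=1,16,17$ and two examples.

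This leaves three questions. Which branch loci occur, and on which K3 surfaces? How many families of covers are there? Is every deformation of a general cover again a double cover of a K3 surface?

The first two are answered for all $n$, $h$ and $\rho(Y)$ in Theorem \ref{thm:class}. We attach to a cover a numerical type $\tau$ and we list the types which occur. Each type gives one irreducible family, with $20+4h$ moduli. A K3 surface has a cover of type $\tau$ exactly when its N\'eron--Severi group contains a certain lattice $L_\tau$ primitively. In particular, a pair $(n,g)$ occurs if and only if
$$g\equiv n \ (\mathrm{mod}\ 8),\ n\leq17,\ (n,g)\neq(2,2),\qquad\text{or}\qquad g\equiv n+4\ (\mathrm{mod}\ 8),\ n\leq13.$$
So $h=-3$ is impossible. We also find that only 11 of the 16 lattices listed in \cite{Ga} for $h=-1$ occur, see Remark \ref{rem:corr}. In Proposition \ref{prop:top} we compute the fundamental group of the minimal model $S$ of $X$ and the numerical divisibility $d$ of $K_S$. Every admissible pair $(n,g)$ with $n\leq16$ is realized with $d=1$.

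The main result of the paper, Theorem \ref{thm:def}, concerns the third question. For the general member of any family with $d=1$ we prove
$$h^1(S,\Theta_S)=\max\{4\chi(\cO_S)+4,\ 10\chi(\cO_S)-2K_S^2\},$$
except for eight families, where $h^1$ is larger by one. The first number is the dimension of the family and the second is the Riemann--Roch bound. Hence, outside the exceptions, $S$ is unobstructed, and the family is dense in a component of the moduli space exactly when $n+h\geq11$. The proof specializes $Y$ to a Kummer surface and then uses the Fourier expansion of theta functions to reduce the problem to interpolation on $\PP^1$. In Section \ref{sec:d} we extend the formula to all $d$ when $n=17$ or $h\geq37$. This leaves a finite number of families with $d>1$, for which we do not compute $h^1(\Theta_S)$.

The lattice methods of Section \ref{sec:class} are those of \cite{N2} and \cite{Mo}. The closest work is Catanese's classification of nodal K3 surfaces of every degree by their extended binary codes \cite[Part 1]{Ca}, where existence is shown to depend on the degree modulo 16. Our rational branch curves form an even or half-even set of nodes in his sense. So parts (1) and (3) of Theorem \ref{thm:class} overlap with his results; we give a direct proof, which also provides the Kummer surfaces needed later. For $n=1$, Theorem \ref{thm:def} is equivalent, by \cite{Be}, to the theorem of Mori and Mukai on the moduli of curves on K3 surfaces \cite{MM,Mu1,Mu2}. Two of the eight exceptions are their genera 10 and 12. To our knowledge, the formula for arbitrary $n$ is new.

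\section{Preliminaries}
Here we collect the notation and the known results that we need. We work over $\C$.

\subsection{Double covers}
A \emph{cover} is a smooth double cover $f:X\to Y$ of a K3 surface with $X$ of general type. Its branch divisor is $C+R$, where $R=R_1+\dots+R_m$ is a sum of $m=n-1$ disjoint smooth rational curves. Define $D$ by $C\sim2D+R$, and let $\gamma:X\to S$ be the contraction of the curves over the $R_i$. By \cite[Theorem 3.1]{Ga}, $S$ is minimal and
$$DR_i=1,\qquad D^2=2h,\qquad K_S^2=g-1=m+4h,\qquad \chi(\cO_S)=4+h.$$

More generally, a \emph{triple} $(Y,R,D)$ consists of a K3 surface, a sum $R$ of $m$ disjoint smooth rational curves $R_i$, and a line bundle $D$ with $DR_i=1$, such that the class $c=2D+R$ lies in the positive cone. We do not ask that $c$ be nef. We put $D^2=2h$ and $g-1=c^2/2=m+4h$.

\subsection{Sets of disjoint rational curves and lattices}\label{sub:codes}
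Let $r_i\in\Lambda=H^2(Y,\Z)$ be the class of $R_i$ and $r=\sum r_i$. Let $N$ be the smallest primitive sublattice containing the $r_i$, and $M=N^\perp$. The group $V=N/\bigoplus\Z r_i\subset\F_2^m$ is the code of the 2-divisible subsets, and we put $\alpha=\dim V$. Then $N^\vee/N\simeq M^\vee/M\simeq(\Z/2\Z)^{m-2\alpha}$, and $M^\vee$ is the orthogonal projection of $\Lambda$.

The following facts go back to \cite{N1}; see \cite[Section 2.3]{Ga}. The nonzero words of $V$ have weight 8 or 16, so the only roots of $N$ are the $\pm r_i$. One has
\begin{equation}\label{eq:ma}
0\leq\alpha\leq5,\qquad 16-2^{4-\alpha}\leq m\leq11+\alpha,
\end{equation}
and $(m,\alpha)$ determines $V$ up to a permutation. If $m=16$, then $Y$ is a Kummer surface $Km(A)$, $V$ is the space of affine functions on $A[2]$, and $M\simeq U(2)^3$. Finally, by \cite{KZ}, the group $\pi_1(Y\setminus R)$ is $(\Z/2\Z)^\alpha$ for $m\leq15$ and $\Z^4\rtimes\{\pm1\}$ for $m=16$.

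\begin{proposition}[{\cite[Theorems 1.14.2 and 1.14.4]{N2}}]\label{prop:nik}
Let $L\subset\Lambda$ be primitive and nondegenerate, with $T=L^\perp$ indefinite. Assume that for odd $p$ the $p$-part of $T^\vee/T$ has length at most $\rk T-2$. Assume also that the $2$-part has length less than $\rk T$, or that $U(2)$ is an orthogonal summand of $T$. Then any two primitive embeddings of $L$ differ by an isometry of $\Lambda$.
\end{proposition}

\subsection{Some line bundles on Kummer surfaces}\label{sub:kummer}
Let $\delta\in\{1,2\}$, let $e\geq1$ be an integer, and let $u,s>0$ be real. We put
$$Z=\begin{pmatrix}iu&s\\ s&i\end{pmatrix},\qquad \Delta=\begin{pmatrix}\delta&0\\0&2e\end{pmatrix},\qquad A=\C^2/(Z\Z^2+\Delta\Z^2),$$
$$\vartheta[a,b](z)=\sum_{\nu\in a+\Z^2}\exp\bigl(\pi i\,\nu^tZ\nu+2\pi i\,\nu^t(z+b)\bigr).$$
The functions $\vartheta[a,0]$, $a\in\Delta^{-1}\Z^2/\Z^2$, are a basis of the sections of a symmetric ample line bundle $\cH$ with $\cH^2=4\delta e$. Write the points of $A[2]$ as $p=(Z\xi+\Delta\eta)/2$ with $\xi,\eta\in\{0,1\}^2$. The involution $F(z)\mapsto F(-z)$ acts on the fibre $\cH_p$ by $(-1)^{\xi^t\Delta\eta}=(-1)^{\delta\xi_1\eta_1}$. Let $\Pi$ be the set where this sign is $-1$. It is empty for $\delta=2$, and it is the affine plane $\xi_1=\eta_1=1$ for $\delta=1$. We put $a_p=2$ for $p\in\Pi$ and $a_p=1$ otherwise.

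Let $\sigma:\hat A\to A$ be the blow up of $A[2]$, with exceptional curves $E_p$. Let $\pi:\hat A\to Y=Km(A)$ be the quotient map and $R_p=\pi(E_p)$. The involution $F(z)\mapsto-F(-z)$ acts trivially on the restriction of $\sigma^*\cH(-\sum a_pE_p)$ to every $E_p$. So this bundle descends to a line bundle $D$ on $Y$, and
\begin{equation}\label{eq:D}
DR_p=a_p,\qquad D^2=4e-8\ \text{ if }\delta=2,\qquad D^2=2e-14\ \text{ if }\delta=1.
\end{equation}
In the coordinates $z_1=x$, $z_2=xw$ of the blow up one checks that
\begin{equation}\label{eq:log}
\textstyle\pi^*\Omega_Y(\log\sum R_p)=\Omega_{\hat A}(\log\sum E_p)=(\sigma^*\Omega_A)(\sum E_p).
\end{equation}
This computation is local, so it applies at an isolated fixed point of any involution.

\section{Smooth double covers of K3 surfaces: admissible types}\label{sec:class}
In this section we determine all the covers. We then show that their discrete invariants can almost always be read from the surface $S$.

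\subsection{Classification and existence of the covers}
Given a triple, write $c=tc_0$ with $t>0$ and $c_0$ primitive in $\Lambda$. Let $L$ be the smallest primitive sublattice containing $c$ and $N$, and let $\epsilon=[L:\Z c_0\oplus N]$. The \emph{type} of the triple is $\tau=(m,\alpha,h,t,\epsilon)$. We put $d=\epsilon t/2$. As $M^\vee$ is the projection of $\Lambda$, we have $c_0\cdot M=\epsilon\Z$, that is,
\begin{equation}\label{eq:d}
c\cdot M=2d\,\Z.
\end{equation}

\begin{definition}\label{def:T}
Let $\cT$ be the set of the $(m,\alpha,h,t,\epsilon)$ which satisfy \eqref{eq:ma}, $g-1:=m+4h\geq1$, and the following conditions.
\begin{enumerate}
\item[(I)] One of the following holds:
\begin{enumerate}
\item[(a)] $(m,\alpha)\neq(0,0),(8,1),(16,5)$, $\epsilon=2$, $t$ is odd and $t^2\mid g-1$;
\item[(b)] $(m,\alpha)=(0,0)$ or $(8,1)$, $\epsilon=1$, $t$ is even and $t^2\mid g-1$;
\item[(c)] $(m,\alpha)=(8,1)$ or $(16,5)$, $\epsilon=2$, $t$ is even and $2t^2\mid g-1$.
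\end{enumerate}
\item[(II)] If $m=11+\alpha$, then $h$ is even.
\item[(III)] $(m,\alpha,h)\neq(1,0,0),(9,1,-2)$.
\end{enumerate}
\end{definition}
If $m\geq13$, then $m=11+\alpha$ by \eqref{eq:ma}. So (II) and $m+4h\geq1$ give $h\geq-2$. For each admissible $(m,\alpha,h)$ with $m\leq15$ there is exactly one type with $d=1$.

\begin{theorem}\label{thm:class}
\begin{enumerate}
\item A cover of type $\tau$ exists if and only if $\tau\in\cT$. The type determines the lattice $L=:L_\tau$.
\item Let $\tau\in\cT$. A K3 surface $Y$, of any Picard number, admits a cover of type $\tau$ if and only if $L_\tau$ embeds primitively in $NS(Y)$.
\item The covers of type $\tau\in\cT$ form one irreducible family, with $20+4h$ moduli.
\end{enumerate}
\end{theorem}

We first prove two lemmas.

\begin{lemma}\label{lem:nec}
The type of any triple satisfies {\rm(I)} and {\rm(II)}, and it determines $(L,c,\{r_i\})$ up to isometry. The type of a cover also satisfies {\rm(III)}.
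\end{lemma}
\begin{proof}
{\bf Condition (I) and the lattice $L$.} Since $c_0^2$ is even, $t^2\mid g-1$. The group $L/(\Z c_0\oplus N)$ is cyclic and embeds in $N^\vee/N$, so $\epsilon\leq2$. Recall that $(c+r)/2\in\Lambda$. If $r/2\notin N$, then $t$ is odd and $L$ is obtained by adding $(c_0+r)/2$ to $\Z c_0\oplus N$. This is case (a).

If $r/2\in N$, then $t$ is even and $(m,\alpha)$ is $(0,0)$, $(8,1)$ or $(16,5)$. From $c_0\cdot M=\epsilon\Z$ we get $\epsilon=1$ for $m=0$ and $\epsilon=2$ for $m=16$. When $\epsilon=2$, the lattice $L$ is obtained by adding a vector $(c_0+\sum_{i\in P}r_i)/2$, where $P\in V^\perp\setminus V$ is defined modulo $V$. So $|P|$ is even and $c_0^2\equiv2|P|\pmod8$, which gives $2t^2\mid g-1$. Moreover the type determines $|P|$ modulo 4, and this determines $P$ modulo $V$, up to an automorphism of the code. Indeed, for $m=8$ we can take $|P|=2$ or $4$. For $m=16$, $V^\perp$ is the space of polynomial functions of degree at most 2 on $\F_2^4$, and $V^\perp/V$ is the space of alternating forms. Its nonzero $GL_4(\F_2)$-orbits are the forms of rank 2 and 4, for which $|P|\equiv0$ and $2\pmod4$ respectively.

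{\bf Condition (II).} If $m=11+\alpha$, then $\rk M=22-m=m-2\alpha$. So $M^\vee=\frac12M$, and $M(\frac12)$ is unimodular of signature $(3,19-m)$. For $x\in M$ there is a set $P$ with $(x+\sum_{i\in P}r_i)/2\in\Lambda$. The square of this vector and its product with $(c+r)/2$ are integers, so
$$x^2/2\equiv|P|\equiv(x\cdot c)/2\pmod2.$$
Thus $c$ is a characteristic vector of $M(\frac12)$. By van der Blij's lemma its square is congruent to the signature modulo 8. This reads $m+4h\equiv m-16\pmod 8$, so $h$ is even.

{\bf Condition (III).} In the two excluded cases $g=2$ and $(r-r_i)/2\in N$ for some $i$. So $E=(c-r_i)/2\in NS(Y)$, with $E^2=0$ and $EC=1$. Then $h^0(E)\geq2$ and $h^0(E-C)=0$. Hence $C$ has a pencil of degree 1, which is absurd.
\end{proof}

\begin{lemma}\label{lem:kummer}
Let $m\leq15$, $\alpha$ and $h$ satisfy \eqref{eq:ma}, {\rm(II)} and $m+4h\geq1$. In Section \ref{sub:kummer} take $(\delta,e)=(2,h/2+2)$ if $h$ is even and $(\delta,e)=(1,h+7)$ if $h$ is odd. There are sets $J$ with $\Pi\subset J\subset A[2]$ and $|J|=16-m$ whose affine span has dimension $4-\alpha$. For any such $J$, the triple $(Km(A),\sum_{p\notin J}R_p,D)$ has invariants $m,\alpha,h$ and $d=1$, and $L^\perp$ contains a copy of $U(2)$.
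\end{lemma}
\begin{proof}
Let $l=4-\alpha$. Condition \eqref{eq:ma} says $l+1\leq16-m\leq2^l$. For odd $h$, (II) gives $l+2\leq16-m$, hence $l\geq2$. So $J$ exists. The code consists of the affine functions vanishing on $J$, and has dimension $\alpha$. By \eqref{eq:D}, $D^2=2h$. The class $c$ is in the positive cone, because $c^2>0$ and $\pi^*c\cdot\sigma^*\cH>0$.

For $p\in J$ we have $R_p\in M$ and $cR_p=2a_p$. By \eqref{eq:d} this gives $d=1$ if $J\neq\Pi$. If $J=\Pi$, then $d\mid2$; but $m=12$, so $d$ is odd by (I). Finally, the orthogonal of $\cH$ in $H^2(A,\Z)\simeq U^3$ contains $U$, and $\pi_*\sigma^*$ doubles the intersection form.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:class}]
The necessity in (1) and (2) follows from Lemma \ref{lem:nec}. Let $\tau\in\cT$.

{\bf There are vectors $c,r_i\in\Lambda$ of type $\tau$ with $U(2)\subset T:=L^\perp$.} In cases (a) and (b) define $h'$ by $m+4h'=(g-1)/d^2$. It is an integer, and $h'\equiv h\pmod2$ in case (a), because $d^2\equiv1\pmod8$. We apply Lemma \ref{lem:kummer} to $(m,\alpha,h')$ and multiply the resulting class $c$ by $d$. In case (c), $M$ is $U(2)^3$ or $U(2)^3\oplus E_8(-1)$, by the classification of indefinite 2-elementary lattices \cite[Theorem 3.6.2]{N2}. We take $c_0=(1,(g-1)/2t^2)$ in the first copy of $U(2)$.

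{\bf The embedding $L\subset\Lambda$ is unique.} The lattice $T$ has signature $(2,19-m)$, and the odd part of $T^\vee/T$ is cyclic. If the 2-part has length $\rk T$, then all the products in $T$ are even, so our copy of $U(2)$ is an orthogonal summand. Hence Proposition \ref{prop:nik} applies.

Let $v_1,v_2$ be the standard basis of this $U(2)$. The isometry $x\mapsto x-(xv_1)v_2-(xv_2)v_1$ of $\Lambda$ is $-1$ on $U(2)$ and $+1$ on its orthogonal. So it fixes $L$ and exchanges the two components of the period domain of $T$.

{\bf The classes are represented by smooth curves.} Let $L\subset NS(Y)$ be primitive. After a change of sign and reflections in roots, $c$ is nef. The roots of $NS(Y)$ orthogonal to $c$ form a finite root system $\Phi$, with a basis given by the curves orthogonal to $c$. Since $N$ is primitive, the only elements of $\Phi$ in the span of the $r_i$ are the $\pm r_i$. So the $r_i$ are part of a basis of $\Phi$, by \cite[VI, \S1, Proposition 24]{Bo}. The Weyl group of $\Phi$ fixes $c$ and is transitive on bases. So we can assume that the $r_i$ are classes of disjoint smooth rational curves $R_i$.

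By \cite{SD}, either $|c|$ is base point free, or $c=gE+\Gamma$ with $E$ elliptic, $\Gamma$ smooth rational and $E\Gamma=1$. In the second case $cE=1$, so $RE$ is odd and $R_iE>0$ for some $i$. From $cR_i=0$ we get $R_i=\Gamma$ and $g=2$. Then $(c-r_i)/2\in\Lambda$, so $(r-r_i)/2\in N$, and this contradicts (III). Hence $|c|$ contains a smooth irreducible curve $C$. It is disjoint from $R$, and $C+R$ is 2-divisible. This proves (2), and (1) follows from the surjectivity of the period map.

{\bf The family is irreducible.} Fix $L\subset\Lambda$ and one component $\mathcal D$ of the period domain of $T$. Let $\cN_\tau$ be the space of marked K3 surfaces with period in $\mathcal D$ on which $c$ and the $r_i$ are classes of smooth irreducible curves. By the second step every cover of type $\tau$ has such a marking. The curves deform with their classes, as $h^1(\cO(C))=h^1(\cO(R_i))=0$. So $\cN_\tau\to\mathcal D$ is a local isomorphism, and it is onto by the third step.

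Remove from $\mathcal D$ the locally finite union of the hyperplanes $v^\perp$, where $v\in c^\perp\setminus N$ is a root. We get a connected dense open set. Over it the class $kc-r$ is ample for $k\gg0$, so the period map is injective by the Torelli theorem. Thus $\cN_\tau$ is a connected (possibly non separated) manifold of dimension $19-m$. The curve $C$ varies in a Zariski open subset of $\PP^g$, and $19-m+g=20+4h$.
\end{proof}

\begin{corollary}
Let $n\geq1$ and $g\geq2$. A cover with $n$ branch curves and $g(C)=g$ exists if and only if either $g\equiv n\pmod8$, $n\leq17$ and $(n,g)\neq(2,2)$, or $g\equiv n+4\pmod8$ and $n\leq13$.
\end{corollary}

\begin{rem}\label{rem:corr}
For $h=-2$ we find the 11 families of \cite{Mo}. For $h=-1$ there are also 11 types. In the notation of \cite{Ga} their lattices are
$$L_n^{(1)}\ (6\leq n\leq11),\qquad L_n^{(2)}\ (9\leq n\leq12),\qquad L_{13}^{(4)}.$$
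The other lattices of \cite[Theorem 5.8]{Ga} are $L_{12}^{(1)}$, $L_{13}^{(2)}$, $L_{14}^{(4)}$, $L_{15}^{(8)}$ and $L_{16}^{(16)}$. They violate (II), so they have no primitive embedding in $\Lambda$. For these lattices rank and length add up to 22, and then \cite[Theorem 1.14.4]{N2} gives uniqueness but not existence. Likewise, the case $n=16$ of \cite[Proposition 6.2]{Ga} requires $h$ to be even.
\end{rem}

\subsection{Topological properties of the covers}
\begin{proposition}\label{prop:top}
The group $\pi_1(S)$ is $(\Z/2\Z)^\alpha$ if $m\leq15$ and $\Z^4\rtimes\{\pm1\}$ if $m=16$. In particular $q(S)=0$ and $p_g(S)=h+3$. The divisibility of $K_S$ in $H^2(S,\Z)$ modulo torsion is $d$.
\end{proposition}
\begin{proof}
Let $Y^\circ=Y\setminus R$ and $S^\circ=f^{-1}(Y^\circ)$, which is $S$ minus $m$ points. We can assume that $C$ is general in its base point free system. Then $\pi_1(C)\to\pi_1(Y^\circ)$ is onto, by \cite[Theorem 1.1]{FL}.

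Let $G=\pi_1(Y^\circ\setminus C)$ and let $\mu$ be a meridian of $C$. Since $C$ is smooth, disjoint from $R$, and $C^2>0$, the kernel of $G\to\pi_1(Y^\circ)$ is abelian, by \cite[Proposition 3.27]{No}. This kernel and the fundamental group of the boundary of a tubular neighbourhood of $C$ generate $G$. Both centralize $\mu$, so $\mu$ is central. The subgroup $G'$ of index 2 defined by $f$ does not contain $\mu$. Hence $\pi_1(S)=G'/\langle\mu^2\rangle\simeq G/\langle\mu\rangle=\pi_1(Y^\circ)$.

On $Y^\circ$, the cokernel of $\F_2\to f_*\F_2$ is the extension by zero of the constant sheaf on $Y^\circ\setminus C$. Its first cohomology group is $H^1(Y^\circ,C;\F_2)=0$. So $f^*$ is injective on $H^2(Y^\circ,\F_2)$. As $f$ induces an isomorphism on $H_1$, by universal coefficients $f^*$ is also injective on $\mathrm{Hom}(H_2(Y^\circ,\Z),\F_2)$. The cokernel of $H_2(S^\circ,\Z)\to H_2(Y^\circ,\Z)$ is killed by 2, so it is zero. The image of $H_2(Y^\circ,\Z)$ in $\Lambda$ is $M$, and $2K_S=f^*c$ on $S^\circ$. By \eqref{eq:d}, $K_S\cdot H_2(S,\Z)=d\Z$.
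\end{proof}

Orientation preserving diffeomorphisms of minimal surfaces of general type preserve $\pm K$, by \cite{FM}. So the oriented smooth manifold $S$ determines $(m,\alpha,h,d)$. These numbers determine the type, except possibly when $(m,\alpha)=(8,1)$ and $d$ is even. Apart from that case, different types lie in different connected components of the moduli space.

\section{The deformations of $S$: the case $d=1$}\label{sec:def}
Let $\cM_\tau$ be the locus of the surfaces $S$ of type $\tau$ in the moduli stack of surfaces of general type. Since $S$ has finitely many involutions, $\dim\cM_\tau=20+4h=4\chi+4$. In this section we compute the tangent space of the stack at a general point of $\cM_\tau$. We put $x^+=\max\{x,0\}$ and
$$\kappa=10-m-h,\qquad\text{so that}\qquad10\chi-2K_S^2=20+4h+2\kappa.$$
A type with $d=1$ is called \emph{exceptional} if $(m,\alpha,h)$ is in the following table:
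$$\begin{array}{l|lll}
\kappa=1&(0,0,9)&(8,1,1)&\\
\kappa=0&(1,0,9)&(9,1,1)&(11,1,-1)\\
\kappa=-1&(0,0,11)&(8,1,3)&(12,2,-1)
\end{array}$$

\begin{theorem}\label{thm:def}
Let $\tau\in\cT$ have $d=1$ and let $S\in\cM_\tau$ be general. If $\tau$ is not exceptional, then the Kuranishi space of $S$ is smooth of dimension
$$h^1(S,\Theta_S)=20+4h+2\kappa^+.$$
If $\tau$ is exceptional, then $h^1(S,\Theta_S)=21+4h+2\kappa^+$.

In particular, $\cM_\tau$ is dense in a generically reduced irreducible component of the moduli stack if and only if $m+h\geq10$ and $\tau$ is not exceptional.
\end{theorem}

\subsection{General facts}
For a triple we consider the bundle $\cF=\Omega_Y(\log R)\otimes D$.

\begin{proposition}\label{prop:split}
For every cover, $h^1(\Theta_S)=20+4h+h^1(\cF)$, $h^2(\Theta_S)=h^0(\cF)$ and $h^1(\cF)-h^0(\cF)=2\kappa$.
\end{proposition}
\begin{proof}
Let $E$ be the exceptional divisor of $\gamma$. As in \eqref{eq:log}, $\gamma^*\Theta_S=\Theta_X(-\log E)(E)$. Near the branch locus write the cover as $z^2=w$. Then $z$ generates the anti-invariant summand $\cO(-D-R)$ of $f_*\cO_X$. The invariant and anti-invariant parts of $f_*\gamma^*\Theta_S$ are $\Theta_Y(-\log C)$ and $z\Theta_Y$ near $C$. Near $R$ they are $\Theta_Y(-\log R)$ and $(z/w)\Theta_Y(-\log R)$. So
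$$f_*\gamma^*\Theta_S=\Theta_Y(-\log(C+R))\oplus\cF^\vee,$$
and Serre duality gives $h^i(\Theta_S)=h^{2-i}(\Omega_Y(\log(C+R)))+h^{2-i}(\cF)$. In particular $h^2(\cF)=0$. The classes of the branch curves are independent, so the residue sequence shows that $\Omega_Y(\log(C+R))$ has $h^0=0$ and $h^1=20-n+g=20+4h$. Finally $\chi(\Omega_Y\otimes D)=D^2-20$, and
\begin{equation}\label{eq:res}
\textstyle0\to\Omega_Y\otimes D\to\cF\to\bigoplus_i\cO_{R_i}(1)\to0
\end{equation}
gives $\chi(\cF)=-2\kappa$.
\end{proof}

Let $h^i_\tau$ be the value of $h^i(\cF)$ at a general point of $\cN_\tau$. We always have $h^1_\tau\geq2\kappa^+$. If equality holds, then either $h^2(\Theta_S)=0$ or $h^1(\Theta_S)=\dim\cM_\tau$, so $S$ is unobstructed. To prove the theorem it is therefore enough to show that $h^1_\tau-2\kappa^+$ is 1 for the exceptional types and 0 for the others.

\begin{lemma}\label{lem:spec}
Every triple of type $\tau\in\cT$ satisfies $h^i(\cF)\geq h^i_\tau$. Equality holds for its very general deformation among the K3 surfaces on which $L$ stays algebraic.
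\end{lemma}
\begin{proof}
The curves $R_i$ and the bundle $D$ extend to these deformations, and the very general one has $NS=L$. If $H$ is ample on it, then $H+\frac12\sum(HR_i)R_i$ is nef and orthogonal to $N$, so it is a positive multiple of $c$. Thus $c$ is nef. By the proof of Theorem \ref{thm:class}, $|c|$ contains a smooth irreducible curve, so the surface belongs to $\cN_\tau$. We conclude by semicontinuity.
\end{proof}

\subsection{The specialization to Kummer surfaces}
Consider a triple as in Lemma \ref{lem:kummer}; the set $J$ will be chosen later. Let $\mathcal G=\Omega_Y(\log\sum_{p\in A[2]}R_p)\otimes D$. By \eqref{eq:log}, $\pi^*\mathcal G=\sigma^*(\Omega_A\otimes\cH)(-\sum_{p\in\Pi}E_p)$. The invariant sections are the forms $Fdz_1+Gdz_2$ where $F,G$ are even sections of $\cH$; these vanish automatically on $\Pi$. So $H^1(\mathcal G)=0$ and $H^0(\mathcal G)=W^2$, where $W\subset H^0(A,\cH)$ is the even part. From the sequence $0\to\cF\to\mathcal G\to\bigoplus_{p\in J}\cO_{R_p}(a_p)\to0$ we get
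\begin{equation}\label{eq:coker}
\textstyle H^1(\cF)=\operatorname{coker}\Bigl(\operatorname{res}:W^2\to\bigoplus_{p\in J}H^0(\cO_{R_p}(a_p))\Bigr).
\end{equation}

For $F=\sum c_a\vartheta[a,0]$ put $F_p=\sum c_a\vartheta[a+\xi/2,\Delta\eta/2]$. This is $F(z+p)$ times a nowhere vanishing function which does not depend on $F$. The residue along $E_p$ is the leading term of the contraction with the Euler field. So, up to a constant, the component of $\operatorname{res}(F,G)$ at $p$ is the part of degree $a_p$ of $z_1F_p+z_2G_p$. Its coefficients are
\begin{equation}\label{eq:forms}
\begin{array}{ll}F_p(0),\quad G_p(0)&\text{if }p\notin\Pi,\\[2pt]
\partial_1F_p(0),\quad \partial_2G_p(0),\quad \partial_2F_p(0)+\partial_1G_p(0)&\text{if }p\in\Pi.\end{array}
\end{equation}

Let $B=\C/(i\Z+2e\Z)$, and let $W_0$ be the even part of the span of the one variable theta functions $\vartheta[a,0]$, $a\in\frac1{2e}\Z/\Z$, with period $i$. Then $W_0=H^0(\cO_{\PP^1}(e))$, where $\PP^1=B/\pm1$. For $\phi\in W_0$ and $y=(\xi_2,\eta_2)\in B[2]$ we define the even function $\phi_y$ in the same way as $F_p$. We fix $s$ so small that the 16 points $y+ks/2$, $0\leq k\leq3$, have distinct images in $\PP^1$.

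We sum the theta series first in the second index. This identifies $F\in W$ with $(\phi^j)_{0\leq j<\delta}\in W_0^\delta$. With $q=\exp(-\pi u)$ and $p=(\xi_1,\eta_1,y)$, we obtain
\begin{equation}\label{eq:FJ}
F_p(z)=\sum_{0\leq j<\delta}\ \sum_{\nu\in\frac{j+\xi_1}2+\Z}q^{\nu^2}\exp\bigl(\pi i\nu(2z_1+\delta\eta_1)\bigr)\,\phi^j_y(z_2+s\nu).
\end{equation}
So \eqref{eq:forms} is a system of linear forms, depending on $q$, on a fixed vector space. We will take linear combinations of these forms which have a limit for $q\to0$. For small $q$ the rank of $\operatorname{res}$ is at least the rank of the limits.

\subsection{The case $h$ even}
\begin{proposition}
If $d=1$ and $h$ is even, then $h^1_\tau=2\kappa^+$.
\end{proposition}
\begin{proof}
Here $\Pi=\emptyset$, and $\operatorname{res}$ is the sum of two copies of $F\mapsto(F_p(0))_{p\in J}$. By \eqref{eq:FJ},
$$F_p(0)=\phi_y^{\xi_1}(0)+2(-1)^{\eta_1}q^{1/4}\phi_y^{1-\xi_1}(s/2)+O(q).$$
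We call the nonempty fibres of the projection $J\to\F_2^3$, $p\mapsto(\xi_1,y)$, singles and pairs. A single gives the limit $\phi_y^{\xi_1}(0)$. A pair gives the limits $\phi_y^{\xi_1}(0)$ and $\phi_y^{1-\xi_1}(s/2)$. So we evaluate $\phi^0$ at $n_0$ distinct points of $\PP^1$ and $\phi^1$ at $n_1$ distinct points, where $n_0+n_1=|J|$. Here $n_0-n_1$ is the difference between the numbers of singles with $\xi_1=0$ and with $\xi_1=1$.

We can choose $J$ with $|n_0-n_1|\leq1$. Let $l=4-\alpha$. If $l=0$, then $J$ is a point. If $l\geq1$ and $|J|\geq2l-1$, take pairs and at most one single, over $\lceil|J|/2\rceil$ points whose affine span has dimension $l-1$. Otherwise $(l,|J|)$ is $(3,4)$, $(4,5)$ or $(4,6)$. Then take $|J|-l$ pairs and $2l-|J|\in\{2,3\}$ singles, over $l$ affinely independent points, with $\xi_1$ not constant on the singles.

For this $J$ the rank of the limits is $\min\{|J|,2e+2\}=\min\{16-m,h+6\}$. By \eqref{eq:coker}, $h^1(\cF)\leq2(10-m-h)^+$, and we apply Lemma \ref{lem:spec}.
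\end{proof}

\subsection{The case $h$ odd}
\begin{proposition}
If $d=1$ and $h$ is odd, then $h^1_\tau\leq2\kappa^++1$. Moreover $h^1_\tau=2\kappa^+$ if $\tau$ is not exceptional.
\end{proposition}
\begin{proof}
Here $W=W_0$ has dimension $h+8$. Let $F,G$ correspond to $\phi,\psi\in W_0$. By \eqref{eq:FJ},
\begin{align*}
F_{(0,\eta_1,y)}(0)&=\phi_y(0)+2(-1)^{\eta_1}q\,\phi_y(s)+O(q^4),\\
F_{(1,0,y)}(0)&=2q^{1/4}\bigl(\phi_y(s/2)+q^2\phi_y(3s/2)+O(q^6)\bigr),\\
\partial_1F_{(1,1,y)}(0)&=-2\pi q^{1/4}\bigl(\phi_y(s/2)-3q^2\phi_y(3s/2)+O(q^6)\bigr),\\
\partial_2F_{(1,1,y)}(0)&=2iq^{1/4}\bigl(\phi'_y(s/2)+O(q^2)\bigr).
\end{align*}
So for each $y$ the forms \eqref{eq:forms} give the following limits.
\begin{itemize}
\item The point $(1,1,y)\in\Pi$ gives $\phi_y(s/2)$, $\psi'_y(s/2)$ and $i\phi'_y(s/2)-\pi\psi_y(s/2)$.
\item If $(1,0,y)\in J$, we also get $\phi_y(3s/2)$ and $\psi_y(s/2)$. We can then replace the third form above by $\phi_y'(s/2)$.
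\item If $J$ contains one of the points $(0,0,y)$, $(0,1,y)$, we get $\phi_y(0)$ and $\psi_y(0)$. If it contains both, we also get $\phi_y(s)$ and $\psi_y(s)$.
\end{itemize}
Let $\Pi'$ be the plane of the points $(1,0,y)$, and $b=|J\cap\Pi'|$. There are $16-m+b$ limits which involve only $\phi$. They express the vanishing of $\phi$ on a divisor of that degree on $\PP^1$. The other limits, restricted to $\phi=0$, express the vanishing of $\psi$ on a divisor of degree $20-m-b$. The system is block triangular, and a divisor of degree $k$ imposes $\min\{k,h+8\}$ conditions on $W_0$. By \eqref{eq:coker} and Lemma \ref{lem:spec},
$$h^1_\tau\leq(\kappa+b-2)^++(\kappa-b+2)^+.$$
The right hand side is $2\kappa^+$ when $|b-2|\leq|\kappa|$.

We now choose the $12-m$ points of $J\setminus\Pi$. If $\alpha\geq1$ we take them in $\Pi'$, so $b=12-m$. If $\alpha=0$, then $m\leq10$, and the points must meet at least two of the three other planes parallel to $\Pi$. We can take $b=2$ for $2\leq m\leq9$, and $b=4,3,1$ for $m=0,1,10$ respectively.

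As $h$ is odd, $\kappa\equiv m+1\pmod2$. So $|b-2|>|\kappa|$ happens only in two situations: either $\kappa=0$ and $(m,\alpha)=(1,0),(9,1),(11,1)$, or $\kappa=\pm1$ and $(m,\alpha)=(0,0),(8,1),(12,2)$. Since $h\geq-2$, these are the eight exceptional types. For each of them the bound is $2\kappa^++1$.
\end{proof}

\subsection{The exceptional types}
The next proposition completes the proof of Theorem \ref{thm:def}.

\begin{proposition}
If $\tau$ is exceptional, then $h^1_\tau\geq2\kappa^++1$.
\end{proposition}
\begin{proof}
By Proposition \ref{prop:split} we need $h^0_\tau\geq1$ if $\kappa\geq0$, and $h^0_\tau\geq3$ if $\kappa=-1$.

{\bf The types $(0,0,9)$ and $(0,0,11)$.} By \cite[Section 5.2]{Be}, $h^1(\Omega_Y\otimes D)$ is the dimension of the kernel of the differential of the map which sends $(Y,\Gamma)$, $\Gamma\in|D|$, to the moduli point of the curve $\Gamma$ of genus $h+1$. In genus 10 this map, from dimension 29 to dimension 27, is not dominant \cite{Mu1}. In genus 12 it is not generically finite \cite{Mu2}. So $h^1_\tau\geq3$ and $h^1_\tau\geq1$ respectively.

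In the next two steps $Y$ is the minimal resolution of $\tilde Y/\iota$, where $\iota$ is an involution of a K3 surface with 8 fixed points (cf. \cite{vGS} for models of this kind). We denote the exceptional curves by $R_1,\dots,R_8$. We will write down triples depending on $19-m$ parameters, modulo projective equivalence. Only countably many of them give the same $(Y,R)$, since the projective model of $(\tilde Y,\iota)$ is determined by the line bundle $\cO(1,0)$. So their periods fill an open set, and by Lemma \ref{lem:spec} it is enough to find sections of $\cF$ for these triples. In each case Lemma \ref{lem:nec} leaves only one possibility for the type.

{\bf The types $(8,1,1)$ and $(8,1,3)$.} For $h=1$ let $\tilde Y\subset\PP^2\times\PP^2$ be defined by general symmetric forms of bidegrees $(1,1)$ and $(2,2)$. For $h=3$ let $\tilde Y\subset\PP^3\times\PP^3$ be defined by three general symmetric bilinear forms and one general skew form. The numbers of parameters are $5+14-8=11$ and $21+5-15=11$. Let $\iota(x,y)=(y,x)$, and let $\lambda$ be a skew form which is not zero on $\tilde Y$. On the blow up of the fixed points, $\operatorname{div}(\lambda)-\sum E_i$ is the pull back of a divisor $D$ with $DR_i=1$. Since $\cO(1,1)^2$ is 12 or 20, we get $D^2=2h$.

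Let $\beta$ be a symmetric bilinear equation of $\tilde Y$. On $\tilde Y$ we have $\beta(x,dy)=-\beta(y,dx)$, so the form $\beta(x,dy)/\lambda(x,y)$ is invariant. By \eqref{eq:log} it gives a section of $\cF$. Suppose that this section is zero. By the conormal sequence, $\beta(x,dy)=\beta'(dx,y)+\beta'(x,dy)$ along $\tilde Y$, as twisted forms on the ambient space, for some bilinear equation $\beta'$. Neither projection of $\tilde Y$ lies in a hyperplane, so $\beta'=0$ and then $\beta=0$. Hence $h^0(\cF)\geq1$ for $h=1$, and $h^0(\cF)\geq3$ for $h=3$.

{\bf The types $(11,1,-1)$ and $(12,2,-1)$.} Let $k=m-8\in\{3,4\}$. Let $\tilde Y$ be the double cover of $\PP^1\times\PP^1$ with affine equation
$$v^2=Q(x,y)^2+w(x)w(y)\ell(x,y),\qquad\text{and let}\qquad\iota(x,y,v)=(y,x,-v).$$
Here $w$ is a general polynomial of degree $k$, with roots $x_j$, and $Q,\ell$ are general symmetric polynomials of bidegrees $(2,2)$ and $(4-k,4-k)$. The surface is smooth by Bertini's theorem. There are $24-m$ coefficients. Up to two rescalings, the branch curve determines them in finitely many ways: the lines $x=x_j$ split in $\tilde Y$, and $Q$ is determined by its restrictions to these lines. Modulo $PGL_2$ we get $19-m$ parameters.

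The $2k$ curves $\Gamma_j=\{x=x_j,\ v=-Q\}$ and $\iota\Gamma_j=\{y=x_j,\ v=Q\}$ are disjoint. Their images are the curves $R_9,\dots,R_m$. The image $D$ of $\{x=y\}$ is a smooth rational curve with $DR_i=1$ for all $i$, so $h=-1$. For a symmetric $\beta(x,y)$ of bidegree $(1,1)$ divisible by $\ell$, put
$$\Psi=\frac{(v-Q)\,w(y)}{(v+Q)\,w(x)},\qquad\omega_\beta=\frac{\beta\,d\log\Psi+k(\beta_x\,dx-\beta_y\,dy)}{x-y}.$$
Since $\iota^*\Psi=1/\Psi$, the form $\omega_\beta$ is invariant. In the affine part, $\operatorname{div}\Psi$ is $2\sum(\iota\Gamma_j-\Gamma_j)$ plus components over $\ell=0$, and the poles along the latter are cancelled by $\beta$. At a general point of $x=\infty$ the form $d\log\Psi+k\,dx/x$ is regular, and so is $(\beta_x-\beta/x)\,dx/(x-y)$. Hence $\omega_\beta$ has no pole along $x=\infty$, nor along $y=\infty$ by symmetry. Using \eqref{eq:log} at the fixed points, we see that $\omega_\beta$ gives a section of $\cF$. Its residue along $\Gamma_j$ is $-2\beta(x_j,y)/(x_j-y)$, so $\beta\mapsto\omega_\beta$ is injective. Thus $h^0(\cF)\geq1$ for $k=3$, and $h^0(\cF)\geq3$ for $k=4$.

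{\bf The types $(1,0,9)$ and $(9,1,1)$.} Remove from $R$ the unique curve which belongs to no 2-divisible subset. We get a triple with invariants $(0,0,9)$ or $(8,1,1)$. It has $d=1$, because its class $c$ has degree 2 on the removed curve. Its bundle is a subsheaf of $\cF$, and it has a nonzero section by Lemma \ref{lem:spec} and the previous steps.
\end{proof}

\section{Remarks on the case $d>1$}\label{sec:d}
The formula of Theorem \ref{thm:def} extends to all but finitely many of the remaining types. The main tool is a vanishing theorem of Totaro.

\begin{proposition}
Let $\tau\in\cT$ have $m=16$ or $h\geq37$. Then $h^1(\Theta_S)=20+4h$ for a general $S\in\cM_\tau$. So $\cM_\tau$ is dense in a generically reduced irreducible component of the moduli stack. The bound $37$ is sharp.
\end{proposition}
\begin{proof}
By Proposition \ref{prop:split} we must show $H^1(\cF)=0$. If $m=16$, then $Y=Km(A)$ and $\pi^*D=\sigma^*\cH(-\sum E_p)$ for some ample $\cH$. By \eqref{eq:log}, $\pi^*\cF=\sigma^*\cH^{\oplus2}$, so $H^1(\cF)=0$.

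Let $h\geq37$ and $NS(Y)=L$. The class of an irreducible curve $\Gamma\not\subset R$ is $\lambda c-\frac12\sum b_ir_i$, with $\lambda>0$ and $b_i=\Gamma R_i$. Put $x=2\lambda\sqrt{g-1}$. Then $x^2=2\Gamma^2+\sum b_i^2$ is an integer, so $x\geq1$. As $g-1>144$ and $m\leq16$,
$$\textstyle2D\Gamma=x\sqrt{g-1}-\sum b_i>12x-4\sqrt{x^2-2\Gamma^2}\geq(12-4\sqrt5)x>0.$$
So $D$ is ample, and $D\Gamma>4$ when $\Gamma^2=0$. By \cite[Theorem 5.1]{To}, $H^1(\Omega_Y\otimes D)=0$ whenever $D$ is ample, $D^2\geq74$, and no curve has $\Gamma^2=0$ and $D\Gamma\leq4$. We conclude by \eqref{eq:res}.

For $m=0$ and $D=6H$ with $H^2=2$ we have $h=36$, and $H^1(\cF)\neq0$ for very general $Y$, by \cite[Example 5.2]{To}.
\end{proof}

\begin{rem}
If $m+h<10$, then for every $d$ the general deformation of $S$ is not the minimal model of a cover, since $10\chi-2K_S^2>20+4h$. Two finite problems are left open here. The first is to compute $h^1(\Theta_S)$ for the types with $d>1$, $m\leq15$ and $h\leq36$. The second is to decide, for the six exceptional types with $\kappa\leq0$, whether $\cM_\tau$ lies in a larger component or is dense in a non reduced one.
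\end{rem}

\end{document}
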